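\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A sharp threshold for finite moment criteria in the stable convergence of multiple Wiener-It\^{o} integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when finitely many conditional moments force a sequence of multiple Wiener-It\^{o} integrals of order $d$ to converge stably to a mixture of normal laws whose variance depends on $n\geq 2$ Gaussian variables. The fourth moment suffices if $d=2$, or if $d=3$ and $n=2$. In every other case, and for a generic variance, no finite number of moments suffices, and no finite family of test functions characterizes even the convergence in law. In particular, the finite moment theorem of Nourdin and Poly for the second chaos has no analogue in any higher chaos. The main step is to show that conditional cumulants of order at least three obey no linear inequality.
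\end{abstract}

\section{Introduction}

Let $X$ be an isonormal Gaussian process, and let $(F_k)$ be a sequence of multiple Wiener-It\^{o} integrals with respect to $X$, all of the same order $d\geq 2$. The purpose of this paper is to decide whether a finite number of moments can guarantee that $F_k$ converges, stably or merely in law, to a mixture of Gaussian distributions. The model for such a criterion is the fourth moment theorem. Throughout, $N,N_1,N_2,\ldots$ are independent standard Gaussian variables, independent of $X$.

\begin{theorem}[{Nualart and Peccati \cite{NuPe}}]
\label{T:NP}
Assume that $\E[F_k^2]\to 1$. Then $F_k$ converges in law to $N$ if and only if $\E[F_k^4]\to 3$, and if and only if all the non-trivial contractions of the kernel of $F_k$ tend to zero.
\end{theorem}

Peccati and Taqqu \cite{PeTa} carried this result over to stable convergence towards $\sqrt{Y}N$, where the variance $Y$ is random. For every $d$ they gave sufficient conditions in terms of generalized contractions. For $d=2$ they also obtained the counterpart of the moment condition: stable convergence follows from the convergence of the first, second and fourth moments of $F_k$, taken conditionally on the past of a suitable filtration. This leaves the following problem for $d\geq 3$. Let $\cG$ be the $\sigma$-field generated by a Gaussian subspace, and let $Y$ be $\cG$-measurable. Do the relations
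\begin{equation}
\E[F_k^j\mid\cG]\longrightarrow \E[N^j]\,Y^{j/2},\qquad j=1,\ldots,M,
\label{intro}
\end{equation}
imply that $F_k$ converges stably to $\sqrt{Y}N$, for $M=4$ or at least for some finite $M$? Later criteria for mixed Gaussian limits, such as those of \cite{NoNu} and \cite{NNP}, are formulated with Malliavin operators and do not address this point.

We solve the problem for variances that are functions of $n\geq 2$ Gaussian coordinates. \emph{If $d=2$, or if $d=3$ and $n=2$, then $M=4$ is enough. For every other pair $(d,n)$, and for every $Y$ in the relative interior of the cone of possible variances, no value of $M$ is enough} (Theorems \ref{T:main} and \ref{T:positive}). In the second case the implication still fails if one asks only for convergence in law, and if one adds to (\ref{intro}) any finite number of conditions $\E[\varphi_i(F_k)]\to\E[\varphi_i(\sqrt{Y}N)]$, with arbitrary Borel functions $\varphi_i$ of polynomial growth.

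\bigskip

This also settles a question about ordinary convergence in law. Four moments characterize convergence to a Gamma law in any chaos of even order \cite{NoPeGamma}. Nourdin and Poly \cite{NoPo2} proved that, inside the second chaos, finitely many moments characterize convergence to every target which is the sum of a double integral of finite rank and of an independent Gaussian variable. For higher orders, the criteria of \cite{APP} and \cite{Krein} involve iterated Gamma operators, and Poly \cite[Section 3]{Poly} records as an open problem whether finitely many moments suffice for targets other than the Gaussian and Gamma laws. Our results show that, in general, they do not, even for targets built from finitely many variables. For instance, the law of
\begin{equation}
(1+N_1^2+N_2^2+N_3^2)\,N_4
\label{target}
\end{equation}
is a limit of laws of triple integrals, and yet no finite list of moments or test functions characterizes convergence to it inside the third chaos. There are similar targets in every chaos of order $d\geq 3$.

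\bigskip

Conditionally on $\cG$, a multiple integral is a sum of integrals of different orders. Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} found a non-Gaussian sum of integrals of orders $1$ and $3$ with zero fourth cumulant, and this is the earlier result closest to ours. It cannot be transplanted to a single chaos. Indeed, the coefficients of the different orders are then polynomials in the conditioning variables which lie in different chaoses, and the cancellation has to hold identically in these variables. The exceptional pair $(d,n)=(3,2)$ shows that this constraint can restore the fourth moment theorem.

Our approach is by duality. Theorem \ref{T:NP} rests on the positivity of the fourth cumulant. We show that, outside the exceptional cases, \emph{no} non-zero linear functional of a conditional cumulant of order $r\geq 3$ has a constant sign. The proof tests such a functional against polynomials indexed by trees, and against one further family which isolates a cycle. Since conditional cumulants are additive, it follows that finitely many of them can be prescribed at will, once the conditional variance is large enough (Theorem \ref{T:free}).

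Some of the devices have known sources. Giving a weight $w$ to a Gaussian variable which arises as a limit in the $w$th chaos comes from the description of limit laws by Herry, Malicet and Poly \cite{HMP} and by Assaad \cite{Assaad}. Lemma \ref{L:tree} uses the classical fact that the vertices of the Newton polytope of a non-negative polynomial are even (see \cite{Reznick}). The passage from convex combinations to exact sums is in the spirit of the construction of averaging sets by Seymour and Zaslavsky \cite{SZ}.

\bigskip

Section 2 fixes the setting, introduces conditional cumulants and describes the possible limiting variances. The main results are stated in Section 3.1 and proved in Sections 3.2--3.4. A computation of fourth cumulants is left to the Appendix.

\section{Preliminary definitions and results}

\subsection{Wiener chaos and stable convergence}

Let $X=\{X(h):h\in\HH\}$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. We write $\cC_d$ for its $d$th Wiener chaos and $I_d$ for the multiple integral, normalized by $I_d(h^{\otimes d})=H_d(X(h))$ when $\|h\|=1$. Here $H_d$ is the monic Hermite polynomial. For a multi-index $\alpha$, we put $H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$.

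We fix a closed subspace $\HH_0$ of $\HH$ whose orthogonal complement has infinite dimension, and orthonormal vectors $e_1,\ldots,e_n\in\HH_0$. We set
\[
\cG=\sigma\{X(h):h\in\HH_0\},\qquad x=(X(e_1),\ldots,X(e_n)).
\]
The letter $x$ also denotes the generic point of $\R^n$, and $Y=Y(x)$ is always a non-negative function of $x$.

\bigskip

\textbf{Definition I --} The sequence $F_k$ converges \emph{$\cG$-stably} to $\sqrt{Y}N$ if
$\E[Ze^{i\lambda F_k}]\to\E[Ze^{-\lambda^2Y/2}]$ for every real $\lambda$ and every bounded $\cG$-measurable $Z$. It \emph{satisfies $(\mathrm{M}_j)$} if $\E[F_k^j\mid\cG]\to\E[N^j]Y^{j/2}$ in probability.

\bigskip

We use four known facts.

\begin{description}
\item[(F1)] A tight family in a fixed finite sum of chaoses is bounded in every $L^p$, $p<\infty$ \cite[Chapters 5 and 6]{Janson}.

\item[(F2)] Consider a sequence of vectors of multiple integrals of fixed orders. If the covariance matrices converge and the fourth cumulant of each component tends to zero, then the vectors converge in law to a centered Gaussian vector (Peccati and Tudor \cite{PeTu}; see \cite[Theorem 6.2.3]{NPbook}).

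\item[(F3)] If $F_k\in\cC_d$ converges in law to a variable $F$ with non-zero variance, then it converges in total variation (Nourdin and Poly \cite{NoPoTV}). By (F1), it follows that $\E[\varphi(F_k)]\to\E[\varphi(F)]$ for every Borel function $\varphi$ of polynomial growth.

\item[(F4)] Let $z$ be a standard Gaussian vector. The joint cumulant of $H_{\beta^1}(z),\ldots,H_{\beta^r}(z)$ is the number of \emph{connected diagrams}. A diagram is obtained by attaching to the $i$th of $r$ vertices $\beta^i_l$ legs with label $l$, and by pairing all the legs so that paired legs have the same label and belong to different vertices. Likewise, a joint cumulant of multiple integrals is a sum of contractions of their kernels over connected diagrams \cite[Chapter 7]{PTbook}.
\end{description}

\subsection{Conditional cumulants}

Let $\cW_j$ be the span of the polynomials $H_\alpha(x)$, $x\in\R^n$, with $|\alpha|=j$. This space is invariant under the orthogonal group $O(n)$.

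\bigskip

\textbf{Definition II --} We denote by $\cP$ the set of all finite sums
\begin{equation}
F(x,z)=\sum_{1\leq|\beta|\leq d}A_\beta(x)H_\beta(z),\qquad A_\beta\in\cW_{d-|\beta|},
\label{classP}
\end{equation}
where $z\in\R^m$ and $m$ is arbitrary. For $F\in\cP$, the polynomial $c_r(F)$ is defined by letting $c_r(F)(x)$ be the $r$th cumulant of $F(x,z)$, for fixed $x$ and standard Gaussian $z$. The linear span of $c_r(\cP)=\{c_r(F):F\in\cP\}$ is denoted by $V_r$.

\bigskip

We realize $z$ by evaluating $X$ on orthonormal vectors of $\HH_0^\perp$. Then $F\in\cC_d$, $\E[F\mid\cG]=0$, and $c_r(F)$ is the $r$th conditional cumulant of $F$ given $\cG$. We write $F\oplus F'=F(x,z)+F'(x,z')$, where $z$ and $z'$ are disjoint groups of variables. Clearly
\begin{equation}
c_r(F\oplus F')=c_r(F)+c_r(F'),\qquad c_r(tF)=t^rc_r(F).
\label{additive}
\end{equation}
A connected diagram on $r$ vertices has at least $r-1$ edges. By (F4), $V_r$ is therefore contained in the space $\cQ_r$ of polynomials of degree at most $rd-2(r-1)=r(d-2)+2$.

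It will be convenient to enlarge $\cP$. Let $(g_e)$ be finitely many additional independent standard Gaussian variables, and give each $g_e$ an integer weight $w_e\geq1$. A \emph{weighted polynomial} is a finite sum of terms
\[
A(x)\,H_\beta(z)\prod_{e\in E}g_e,\qquad A\in\cW_j,\quad j<d,\quad j+|\beta|+\sum_{e\in E}w_e=d,
\]
where no $g_e$ is repeated within a term. Its cumulants $c_r$ are taken with respect to $(z,g)$.

\begin{lemma}
\label{L:weights}
If $F$ is a weighted polynomial, then $c_r(F)$ lies in the closure of $c_r(\cP)$ in $\cQ_r$.
\end{lemma}

\begin{proof}
Replace each $g_e$ by $k^{-1/2}$ times the sum of $k$ products of $w_e$ standard Gaussian variables, all these variables being new and distinct. The result belongs to $\cP$. As $k\to\infty$, the moments of each substitute converge to those of $g_e$. The coefficients of $c_r$ are polynomials in finitely many of these moments, so they converge to the coefficients of $c_r(F)$.
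\end{proof}

\subsection{The cone of limiting variances}

\textbf{Definition III --} We denote by $\cK=\cK_{d,n}$ the convex cone of all finite sums of squares $A^2$, where each $A$ belongs to one of the spaces $\cW_0,\ldots,\cW_{d-1}$. We call $Y\in\cK$ \emph{generic} if it lies in the interior of $\cK$ relative to its linear span.

\bigskip

Generic elements form an open and dense subset of $\cK$, of full Lebesgue measure. From now on, $\zeta=(x_1+ix_2)/\sqrt2$ whenever $n\geq2$.

\begin{lemma}
\label{L:cone}
\begin{enumerate}
\item The cone $\cK$ is closed, and $\cK=c_2(\cP)$.
\item If a sequence in $\cC_d$ satisfies $(\mathrm{M}_1)$ and $(\mathrm{M}_2)$, then $Y\in\cK$. Conversely, for each $Y\in\cK$ there is a sequence in $\cC_d$ which satisfies all the $(\mathrm{M}_j)$ and converges $\cG$-stably to $\sqrt YN$.
\item If $n\geq2$, then $Y=(1+|x|^2)^{d-1}$ is generic.
\end{enumerate}
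\end{lemma}

\begin{proof}
(\emph{Point 1}) In the orthonormal bases $H_\alpha/\sqrt{\alpha!}$, an element $Y$ of $\cK$ is described by one positive semi-definite Gram matrix for each of $\cW_0,\ldots,\cW_{d-1}$. The sum of the traces of these matrices is $\E[Y]$. Hence $\cK$ is the image of a closed cone under a linear map which is proper on that cone, and $\cK$ is closed. For $F$ as in (\ref{classP}) we have $c_2(F)=\sum\beta!A_\beta^2\in\cK$. Conversely, $A^2=c_2(Az_1\cdots z_{d-j})$ if $A\in\cW_j$, and we conclude by (\ref{additive}).

(\emph{Point 2}) Expand $F_k$ in Hermite polynomials of a basis of $\HH$ containing $e_1,\ldots,e_n$. This writes $\operatorname{Var}(F_k\mid x)$ as a convergent series of elements of $\cK$, so it belongs to $\cK$. By (F1), $(\mathrm{M}_1)$ and $(\mathrm{M}_2)$ hold in $L^2$. Thus $\operatorname{Var}(F_k\mid x)\to Y$ in $L^1$, and $Y\in\cK$. For the converse, take $F\in\cP$ with $c_2(F)=Y$, and apply the classical central limit theorem, conditionally on $\cG$, to $k^{-1/2}(F\oplus\cdots\oplus F)$ with $k$ summands.

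(\emph{Point 3}) The polynomial $Y^\circ=\sum_{|\alpha|\leq d-1}H_\alpha^2/\alpha!$ corresponds to identity Gram matrices, so it is generic. It is invariant under $O(n)$, hence it is a polynomial in $|x|^2$ of degree at most $d-1$. For $j\leq d-1$ we have $\operatorname{Re}\zeta^j\in\cW_j$, and averaging $(\operatorname{Re}\zeta^j)^2$ over $O(n)$ shows that $|x|^{2j}\in\cK$. Therefore $(1+|x|^2)^{d-1}-\varepsilon Y^\circ\in\cK$ for small $\varepsilon>0$, which proves the claim.
\end{proof}

\section{Main results}

\subsection{Statements}

The negative results hold in the range
\begin{equation}
d\geq4\ \text{ and }\ n\geq2,\qquad\text{or}\qquad d=3\ \text{ and }\ n\geq3.
\tag{H}
\end{equation}

\begin{theorem}
\label{T:main}
Assume {\rm(H)}, and let $Y\in\cK_{d,n}$ be generic. Let $M\geq1$, and let $\varphi_1,\ldots,\varphi_m$ be Borel functions of polynomial growth. Then there exists $F\in\cC_d$, a polynomial in finitely many Gaussian variables, such that
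\begin{description}
\item[(i)] $\E[F^j\mid\cG]=\E[N^j]\,Y^{j/2}$ for $j=1,\ldots,M$;
\item[(ii)] $\E[\varphi_i(F)]=\E[\varphi_i(\sqrt YN)]$ for $i=1,\ldots,m$;
\item[(iii)] $\E[F^q]\neq\E[(\sqrt YN)^q]$ for some integer $q$.
\end{description}
\end{theorem}

The constant sequence $F_k=F$ thus meets every condition on the list, and does not converge in law to $\sqrt YN$. The case $d=n=3$, $Y=(1+|x|^2)^2$ gives the target (\ref{target}). The next theorem shows that (H) cannot be weakened when $d=3$.

\begin{theorem}
\label{T:positive}
Let $d=2$, or let $d=3$ and $n\leq2$. If $F_k\in\cC_d$ satisfies $(\mathrm{M}_1)$, $(\mathrm{M}_2)$ and $(\mathrm{M}_4)$, then $F_k$ converges $\cG$-stably to $\sqrt YN$.
\end{theorem}

The case $d=2$ is due to Peccati and Taqqu \cite{PeTa}; the case $d=3$ is new. Together with Lemma \ref{L:cone}-3, the two theorems give the following classification.

\begin{corollary}
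\label{C:class}
Let $d\geq2$ and $n\geq2$. The following are equivalent:
\begin{description}
\item[(i)] for every $Y\in\cK_{d,n}$, conditions $(\mathrm{M}_1)$, $(\mathrm{M}_2)$, $(\mathrm{M}_4)$ imply $\cG$-stable convergence to $\sqrt YN$ in $\cC_d$;
\item[(ii)] for every $Y\in\cK_{d,n}$, there is an integer $M$ such that $(\mathrm{M}_1),\ldots,(\mathrm{M}_M)$ imply convergence in law to $\sqrt YN$ in $\cC_d$;
\item[(iii)] $d=2$, or $(d,n)=(3,2)$.
\end{description}
\end{corollary}

Theorem \ref{T:main} rests on the following structural result.

\begin{theorem}
\label{T:free}
Assume {\rm(H)}.
\begin{enumerate}
\item Let $r\geq3$. The only linear form on $V_r$ which is non-negative on $c_r(\cP)$ is zero. If $r$ is even, then $V_r$ contains the constants.
\item Let $Y$ be generic, $M\geq3$, and $v_r\in V_r$ for $r=3,\ldots,M$. For every sufficiently large $\lambda$, there exists $F\in\cP$ such that $c_2(F)=\lambda Y$ and $c_r(F)=v_r$ for $r=3,\ldots,M$.
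\end{enumerate}
\end{theorem}

\textbf{Remarks --} (a) To place Theorem \ref{T:main} in the framework of \cite{PeTa}, take $\HH=L^2([0,1])$, let $\pi_t$ be the multiplication by $\mathbf 1_{[0,t]}$, and put $\HH_0=\pi_{1/2}\HH$. Take all the conditioning times equal to $1/2$ and all the nested $\sigma$-fields equal to $\cG$. The fourth moment criterion proved there for $d=2$ is then seen to fail for every $d\geq3$.

(b) Targets admitting no finite criterion are dense among all the limit laws of $\cC_d$, $d\geq3$. Indeed, let $\mu$ be such a limit law, let $Y$ be generic with $n=3$, and let $\varepsilon>0$. Given $\varphi_1,\ldots,\varphi_m$, apply Theorem \ref{T:main} to the functions $y\mapsto\int\varphi_i(\varepsilon y+t)\mu(dt)$. The convolutions of $\mu$ with the laws of $\varepsilon F$ and of $\varepsilon\sqrt YN$ are limit laws of $\cC_d$, and they give the same integral to each $\varphi_i$. They are distinguished by the first moment at which $F$ and $\sqrt YN$ differ.

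(c) Some assumption on $Y$ is needed in Theorem \ref{T:main}, since Theorem \ref{T:NP} applies to constant variances. We do not classify the variances on the boundary of $\cK$, and we do not treat the case $n=1$, $d\geq4$. Our targets are limits of elements of $\cC_d$; we make no claim about targets which are themselves elements of $\cC_d$ depending on finitely many variables.

\subsection{Proof of Theorem \ref{T:free}}

In the next two lemmas, $r\geq4$ is even and $\ell$ is a linear form on $\cQ_r$ which is non-negative on $c_r(\cP)$. By Lemma \ref{L:weights}, $\ell(c_r(F))\geq0$ for every weighted polynomial $F$.

\begin{lemma}
\label{L:tree}
Consider a tree with $r$ vertices, none of whose edges splits it into two parts of $r/2$ vertices. Give each edge $e$ an integer weight $w_e\geq1$, and assume that $k_v=\sum_{e\ni v}w_e\leq d$ at each vertex $v$. Then
\[
\ell\Big(\prod_vA_v\Big)=0\qquad\text{whenever }A_v\in\cW_{d-k_v}\text{ for all }v.
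\]
\end{lemma}

\begin{proof}
For $t=(t_v)\in\R^r$, consider the weighted polynomial $F_t=\sum_vt_vA_v\prod_{e\ni v}g_e$. By multilinearity and (F4),
\[
0\leq\ell(c_r(F_t))=\sum_{p\in\mathcal N_0}\frac{r!}{\prod_vp_v!}\,\Delta(p)\,\ell\Big(\prod_vA_v^{p_v}\Big)\prod_vt_v^{p_v}.
\]
Here $\Delta(p)$ is the number of connected diagrams made of $p_v$ copies of each vertex $v$, every copy of $v$ having one leg labelled $e$ for each edge $e\ni v$. The set $\mathcal N_0$ consists of the profiles $p$ with $\sum p_v=r$ and $\Delta(p)\neq0$.

Choose a root. For any other vertex $v$, let $v^-$ be its parent, and call $vv^-$ its upper edge. List these vertices as $v_1,\ldots,v_{r-1}$, each one after all its descendants. Let $\mathcal N_i$ be the set of $p\in\mathcal N_0$ such that $p_{v_j}=p_{v_j^-}$ for all $j\leq i$. We claim that, in every connected diagram with profile in $\mathcal N_{i-1}$, the upper leg of each copy of $v_i$ is paired with a leg of a copy of $v_i^-$.

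We argue by induction on $i$. For $j<i$, the induction hypothesis and the equality $p_{v_j}=p_{v_j^-}$ show that the diagram matches the copies of $v_j$ bijectively with those of $v_j^-$. Hence each copy of $v_i$ carries a copy of the whole subtree descending from $v_i$, and the only remaining leg of this copy of the subtree is the upper leg of $v_i$. If two such legs were paired together, the two copies of the subtree would form a connected component, hence the entire diagram. The subtree would then have $r/2$ vertices, which is excluded. This proves the claim.

In particular, $p_{v_i}\leq p_{v_i^-}$ on $\mathcal N_{i-1}$. Let $\Theta_i(t)$ be the above sum restricted to $\mathcal N_i$. In $\Theta_{i-1}$, multiply $t_{v_i}$ by $L$ and divide $t_{v_i^-}$ by $L$. As $L\to\infty$, the result tends to $\Theta_i(t)$. Thus all the $\Theta_i$ are non-negative. Finally, $\mathcal N_{r-1}$ contains only the profile $(1,\ldots,1)$, for which $\Delta=1$. So $r!\,\ell(\prod A_v)\prod t_v\geq0$ for all $t$, and the conclusion follows.
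\end{proof}

Define polynomials $P_r(C,R)$ by $-\log(1-\theta C-\theta^2R)=\sum_{r\geq1}P_r(C,R)\theta^r/r$. Expanding the logarithm, or factoring its argument, we obtain for even $r$
\begin{equation}
P_r(C,R)=\sum_{i=0}^{r/2}a_iC^{2i}R^{r/2-i}\quad\text{with all }a_i>0,\qquad P_r(2\cos\vartheta,-1)=2\cos r\vartheta.
\label{Pr}
\end{equation}

\begin{lemma}
\label{L:loop}
Let $1\leq w\leq d-2$, $A\in\cW_{d-w}$, $B\in\cW_{d-w-2}$ and $C\in\cW_{d-2}$. Then $\ell(P_r(C,AB))\geq0$.
\end{lemma}

\begin{proof}
Let $g$ have weight $w$, put $Q=z^2-1$, and consider the weighted polynomial
\[
F_t=tAg+\frac{1}{2t}BgQ+\frac12CQ .
\]
Integrating first in $g$ gives the following identity of formal power series in $\theta$, for fixed $x$:
\[
\log\E[e^{\theta F_t}]=\frac{\theta^2t^2A^2}{2}+\log\E\exp\Big(\frac{(\theta C+\theta^2AB)Q}{2}+\frac{\theta^2B^2Q^2}{8t^2}\Big).
\]
Moreover, $\log\E[e^{yQ/2}]=-\frac12\log(1-y)-\frac y2$. Since $r\geq3$, the coefficient of $\theta^r$ shows that $c_r(F_t)\to\frac12(r-1)!\,P_r(C,AB)$ as $t\to\infty$.
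\end{proof}

(\emph{Proof of Theorem \ref{T:free}-1}) For odd $r$ it is enough to change $F$ into $-F$. Let therefore
\[
r=2h+2,\quad h\geq1,\qquad D=(h+1)(d-2)+1,
\]
so that $\cQ_r$ is the space of polynomials of degree at most $2D$. We shall prove the following assertion.
\begin{quote}
$(\ast)$ An $O(n)$-invariant linear form on $\cQ_r$ which is non-negative on $c_r(\cP)$ is zero.
\end{quote}
This is sufficient. Indeed, let $\ell$ be non-negative on $c_r(\cP)$, extend it to $\cQ_r$, and let $\bar\ell$ be its average over $O(n)$. The set $c_r(\cP)$ is $O(n)$-invariant, so $\bar\ell=0$ by $(\ast)$. For $F\in\cP$, the function $O\mapsto\ell(c_r(F)\circ O)$ is continuous, non-negative, and has mean zero. Hence $\ell(c_r(F))=0$. Also, if $1\notin V_r$, we could choose $\ell$ vanishing on $V_r$ with $\ell(1)=1$, and $\bar\ell$ would contradict $(\ast)$.

Suppose then that $\ell\neq0$ is invariant and non-negative on $c_r(\cP)$. We extend it by complex linearity; Lemma \ref{L:tree} remains valid for complex $A_v$. By invariance, $\ell$ vanishes on homogeneous polynomials of odd degree. If $P$ is homogeneous of degree $2j$, then $\ell(P)=\mathsf m(P)\ell(|x|^{2j})$, where $\mathsf m$ denotes the mean over the unit sphere. Let $J\in\{0,\ldots,D\}$ be the largest $j$ with $\ell(|x|^{2j})\neq0$. If $P\in\cQ_r$ has no term of degree less than $2J$, and $P_{[2J]}$ is its homogeneous part of degree $2J$, then
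\begin{equation}
\ell(P)=\mathsf m(P_{[2J]})\,\ell(|x|^{2J}).
\label{jet}
\end{equation}
We shall exclude every value of $J$.

Put $s=|\zeta|^2$. The complex Hermite polynomials of It\^{o} \cite{Ito},
\[
H_{p,q}=\sum_{i=0}^{p\wedge q}(-1)^i\,i!\binom pi\binom qi\zeta^{p-i}\bar\zeta^{\,q-i},
\]
have real and imaginary parts in $\cW_{p+q}$. For $0\leq j\leq m$ with $j\equiv m\pmod2$, let $Z_{m,j}$ be the multiple of $H_{(m+j)/2,(m-j)/2}$ such that
\[
Z_{m,j}=\zeta^j+\text{terms of higher degree}.
\]
Note that $Z_{m,0}$ is real.

\medskip

\emph{Step 1: trees.} Consider the tree with centre $o$ and three branches: a single leaf $o'$, and two paths $u_1,\ldots,u_h$ and $u_1',\ldots,u_h'$ starting next to $o$. It has $r$ vertices, and each edge cuts off at most $h<r/2$ of them. Give weight $w_0$ to the edge $oo'$. For $1\leq i\leq h$, give weight $w_i$ to the $i$th edge of both paths, counted from $o$. The numbers $d-k_v$ are then
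\[
m_0=d-2w_1-w_0\ \text{ at }o,\qquad m_0+2w_1\ \text{ at }o',\qquad m_i=d-w_i-w_{i+1}\ \text{ at }u_i\text{ and }u_i',
\]
with $w_{h+1}=0$. Assume that they are non-negative, and choose $0\leq j_i\leq m_i$ with $j_i\equiv m_i\pmod 2$. Place $Z_{m_i,j_i}$ at $u_i$ and its conjugate at $u'_i$. Place $Z_{m_0,j_0}$ at $o$, and the conjugate of $Z_{m_0+2w_1,j_0}$ at $o'$. The product of these polynomials is $s^{j_0+\cdots+j_h}$ plus terms of higher degree, and it is annihilated by $\ell$ according to Lemma \ref{L:tree}. By (\ref{jet}), $J\neq j_0+\cdots+j_h$. In other words,
\[
J\notin\{\nu,\nu+2,\ldots,\mu\},\qquad\text{where }\ \mu=\sum_{i=0}^hm_i,\quad \nu=\#\{i:m_i\text{ is odd}\}.
\]
We use three systems of weights; the weights not mentioned are equal to $1$.
\begin{description}
\item[(a)] All weights are $1$. Then $\mu=D-1$, while $\nu=2$ for even $d$ and $\nu=h-1$ for odd $d$.
\item[(b)] $d\geq4$ and $w_0=2$. Then $\mu=D-2$, while $\nu=1$ for even $d$ and $\nu=h$ for odd $d$.
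\item[(c)] $d$ is odd and $w_2=w_4=\cdots=w_{2l}=2$, where $2\leq 2l\leq h-1$. Then $m_0=\cdots=m_{2l}=d-3$ and $m_h=d-1$, so that $\nu=h-1-2l$.
\end{description}
For even $d$, (a) and (b) leave only $J=0$ and $J=D$. For odd $d$ we have $D\equiv h\pmod2$. Then (a) and (c) exclude every $J\equiv h-1\pmod 2$. If $d\geq5$, (b) excludes $J=h,h+2,\ldots,D-2$; if $d=3$, then $D-2=h$. Hence, for odd $d$, either $J=D$, or $J\leq h$ and $J\equiv h\pmod2$.

\medskip

\emph{Step 2: small values of $J$.} Let $d$ be even and $J=0$, so that $\ell(P)=\ell(1)P(0)$. Apply Lemma \ref{L:loop} with $w=2$, $A=Z_{d-2,0}$, $B=-Z_{d-4,0}$ and $C=2\cos\vartheta\,Z_{d-2,0}$. By (\ref{Pr}), $\ell(1)\cos r\vartheta\geq0$ for all $\vartheta$, which is absurd.

Let $d$ be odd, $J\leq h$ and $J\equiv h\pmod2$. Apply Lemma \ref{L:loop} with $w=1$, $A=Z_{d-1,0}$, $B=\sigma Z_{d-3,0}$ and $C=t\sqrt2\operatorname{Re}Z_{d-2,1}$, where $\sigma=\pm1$. The lowest terms of $AB$ and $C$ are $\sigma$ and $tx_1$. By (\ref{Pr}) and (\ref{jet}), $\ell(P_r(C,AB))$ is a polynomial in $t$ of degree $2J$, with leading coefficient
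\[
a_J\,\sigma^{h+1-J}\,\mathsf m(x_1^{2J})\,\ell(|x|^{2J}).
\]
Since $h+1-J$ is odd, this coefficient is negative for one choice of $\sigma$. This contradicts the lemma.

\medskip

\emph{Step 3: the value $J=D$.} Let $d=3$ and $n\geq3$, so that $D=h+2$. In the tree (a), place $x_1x_2$, $x_2x_3$, $x_3x_1$ at the three leaves, $1$ at the centre, and $x_1$ at the $2h-2$ other vertices. Lemma \ref{L:tree} gives $\ell(x_1^{2h}x_2^2x_3^2)=0$, hence $\ell(|x|^{2D})=0$.

Let $d\geq4$, and put $\ell_j=\ell(s^j)$, a positive multiple of $\ell(|x|^{2j})$. In the trees (a) and (b), place $\zeta^{d-2}$ at $u_i$ and $\bar\zeta^{\,d-2}$ at $u_i'$ for $i<h$. These vertices contribute the factor $s^{D-2d+3}$. Using $H_{p,1}=\zeta^{p-1}(s-p)$, fill the four remaining vertices as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
\text{tree}&u_h&u_h'&o'&o&\text{product over all vertices}\\\hline
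\text{(a)}&\zeta^{d-1}&\bar\zeta^{\,d-1}&H_{d-2,1}&\bar\zeta^{\,d-3}&s^{D-1}(s-d+2)\\
\text{(b)}&\zeta^{d-1}&\bar\zeta^{\,d-1}&H_{d-3,1}&\bar\zeta^{\,d-4}&s^{D-2}(s-d+3)\\
\text{(b)}&\zeta^{d-1}&\overline{H_{d-2,1}}&\bar\zeta^{\,d-2}&\zeta^{d-4}&s^{D-2}(s-d+2)
\end{array}
\]
Lemma \ref{L:tree} gives $\ell_D=(d-2)\ell_{D-1}$ and $\ell_{D-1}=(d-3)\ell_{D-2}=(d-2)\ell_{D-2}$. Thus $\ell_{D-2}=\ell_{D-1}=\ell_D=0$, and $J\neq D$. This proves $(\ast)$. \ $\blacksquare$

\bigskip

(\emph{Proof of Theorem \ref{T:free}-2}) Put
\[
V=V_2\oplus\cdots\oplus V_M,\qquad\Phi=(c_2,\ldots,c_M),\qquad S=\Phi(\cP),\qquad y=(Y,0,\ldots,0).
\]
By (\ref{additive}), $S$ is closed under addition, and it contains $0$.

Let $\ell=(\ell_2,\ldots,\ell_M)$ be a non-zero linear form on $V$ which is non-negative on $S$, and let $r$ be the largest index with $\ell_r\neq0$. Evaluating $\ell$ at $\Phi(tF)$ and letting $t\to\infty$, we find that $\ell_r$ is non-negative on $c_r(\cP)$. By Point 1, $r=2$. Since $c_2(\cP)=\cK$ and $Y$ is generic, $\ell(y)>0$. By the separation theorem, $S$ spans $V$ and $y$ is interior to the convex cone generated by $S$. Taking a small simplex around $y$, we see that $y$ is already interior to the cone $\Gamma$ generated by finitely many points $s_1,\ldots,s_b$ of $S$. By rounding coefficients down to integers, every point of $\Gamma$ is within distance $\rho=\sum\|s_i\|$ of $S$.

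Next, $S$ contains a ball. Fix the number of variables $z$, large enough for the image of $\Phi$ on the corresponding finite-dimensional subspace of $\cP$ to span $V$. On this subspace $\Phi$ is a polynomial map, and its directional derivatives $\Phi'(F)G$ span $V$. Otherwise a non-zero linear form would be constant on the image, and the constant would be zero because $\Phi(0)=0$. Choose $F_i,G_i$ such that the vectors $\Phi'(F_i)G_i$ form a basis of $V$. The map $(t_i)\mapsto\sum_i\Phi(F_i+t_iG_i)$ takes its values in $S$, and is a local diffeomorphism at the origin. So $S$ contains a ball. Adding this ball to itself enough times, we obtain a ball in $S$ of radius larger than $\rho$, with centre $s_0$ say.

Now let $v=(0,v_3,\ldots,v_M)$. For large $\lambda$ we have $\lambda y+v-s_0\in\Gamma$. This point can be written $s'+u$, with $s'\in S$ and $\|u\|\leq\rho$. Hence $\lambda y+v=s'+(s_0+u)\in S$. \ $\blacksquare$

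\subsection{Proof of Theorem \ref{T:main}}

We may assume that $M\geq3$. Write $T=\sqrt YN$. Since $Y$ is generic and $1\in\cK$, there is $\delta>0$ such that $Y-2\delta\in\cK$; in particular $Y\geq2\delta$. All the laws on which test functions are evaluated below are absolutely continuous, so we identify functions which agree almost everywhere.

\medskip

\emph{Step 1: building blocks.} Let $r>M$ be even, and $\sigma=\pm1$. Apply Theorem \ref{T:free} with $v_3=\cdots=v_{r-1}=0$ and $v_r=\sigma/2$, using the same $\lambda$ for both signs. If $F$ is the resulting polynomial, put $G_{r,\sigma}=F\oplus(-F)$. Its conditional law is symmetric, and for some $\lambda_r>0$
\begin{equation}
c_2(G_{r,\sigma})=\lambda_rY,\qquad c_j(G_{r,\sigma})=0\ \ (3\leq j<r),\qquad c_r(G_{r,\sigma})=\sigma .
\label{blocks}
\end{equation}
Let $G=\lambda_r^{-1/2}G_{r,1}$ for one such $r$, and let $G^{(k)}=k^{-1/2}(G\oplus\cdots\oplus G)$, with $k$ summands. Then $c_2(G^{(k)})=Y$ and $c_j(G^{(k)})=0$ for $3\leq j\leq M$. The conditional law of $G^{(k)}$ converges to that of $T$.

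\medskip

\emph{Step 2: choice of the orders.} For a Borel function $\varphi$ of polynomial growth, put
\[
u_\varphi(y)=\E[\varphi(y+T)],\qquad\Lambda_r(\varphi)=u_\varphi^{(r)}(0)/r!.
\]
Since $Y\geq2\delta$, the function $u_\varphi$ is the convolution of a function of polynomial growth with a Gaussian density. It therefore extends to an entire function. We claim that, if $\varphi$ is even and $\Lambda_r(\varphi)=0$ for all even $r>M$, then $\varphi$ is a polynomial of degree at most $M$.

Indeed, $u_\varphi$ is then an even polynomial of degree at most $M$. The density of $T$ is a Schwartz function, and its Fourier transform $\chi(\xi)=\E[e^{-Y\xi^2/2}]$ is strictly positive. The tempered distribution $\widehat{u_\varphi}=\chi\widehat\varphi$ is supported at the origin, so the same is true of $\widehat\varphi$. Hence $\varphi$ is a polynomial, and it has the same degree as $u_\varphi$.

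Let $\Pi$ be the space of even polynomials of degree at most $M$. Let $E$ be the span of $\Pi$ and of the even parts of $\varphi_1,\ldots,\varphi_m$. Choose a basis $f_1,\ldots,f_{p-1}$ of a complement of $\Pi$ in $E$, and an even $q$ such that $f_p(y)=y^q$ does not belong to $E$. By the claim, the forms $\Lambda_r$ with $r>M$ even separate the points of the span of $f_1,\ldots,f_p$. We may thus fix even integers $r_1,\ldots,r_p>M$ for which the matrix $\Lambda=(\Lambda_{r_i}(f_j))_{j,i}$ is invertible.

\medskip

\emph{Step 3: a first order expansion.} For $\tau\in\R^p$, let $\varepsilon_i=|\tau_i|^{1/r_i}$, let $\sigma_i$ be the sign of $\tau_i$ (with $\sigma_i=1$ if $\tau_i=0$), and put $\gamma=1-\sum_i\lambda_{r_i}\varepsilon_i^2$. We only consider $\tau$ in a ball around $0$ on which $\gamma\geq1/2$. Using disjoint groups of variables $z$ for all the blocks, define
\[
F_{\tau,k}=\sum_{i=1}^p\varepsilon_iG_{r_i,\sigma_i}+\sqrt\gamma\,G^{(k)},\qquad
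T_\tau=\sum_{i=1}^p\varepsilon_iG_{r_i,\sigma_i}+\sqrt{\gamma Y}\,N .
\]
The polynomial $F_{\tau,k}$ belongs to $\cP$ and has a symmetric law. By (\ref{blocks}), it satisfies $c_2=Y$ and $c_j=0$ for $3\leq j\leq M$; that is, it satisfies (i). We claim that, for $\varphi$ of polynomial growth, $\E[\varphi(T_\tau)]$ is continuous in $\tau$ and
\begin{equation}
\E[\varphi(T_\tau)]=\E[\varphi(T)]+\sum_{i=1}^p\tau_i\Lambda_{r_i}(\varphi)+o(|\tau|).
\label{expansion}
\end{equation}

Put $\psi(y)=\E[\varphi(y+\sqrt\delta N)]$. This function is smooth, and all its derivatives have polynomial growth. With $U_i=\sqrt{\lambda_{r_i}Y}N_i$ and $R_\tau=\sqrt{\gamma Y-\delta}\,N$, we have
\[
\E[\varphi(T_\tau)]=\E\Big[\psi\Big(R_\tau+\sum_i\varepsilon_iG_{r_i,\sigma_i}\Big)\Big],\qquad
\E[\varphi(T)]=\E\Big[\psi\Big(R_\tau+\sum_i\varepsilon_iU_i\Big)\Big].
\]
The first formula gives the continuity. For (\ref{expansion}) we follow Lindeberg and replace the $U_i$ by the $G_{r_i,\sigma_i}$ one at a time. At the $i$th replacement, let $S_i$ be the sum of all the other terms. Given $x$, it is independent of $U_i$ and of $G_{r_i,\sigma_i}$. By (\ref{blocks}), the conditional moments of these two variables agree up to order $r_i-1$, and differ by $\sigma_i$ at order $r_i$. Taylor's formula yields
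\[
\E[\psi(S_i+\varepsilon_iG_{r_i,\sigma_i})]-\E[\psi(S_i+\varepsilon_iU_i)]=\frac{\tau_i}{r_i!}\E[\psi^{(r_i)}(S_i)]+O(\varepsilon_i^{r_i+1}),
\]
because all the variables involved have moments of every order, bounded uniformly in $\tau$. As $\tau\to0$, $S_i$ tends to $R_0$ in every $L^a$, $a<\infty$. Since $u_\varphi(y)=\E[\psi(y+R_0)]$, we get $\E[\psi^{(r_i)}(S_i)]\to u_\varphi^{(r_i)}(0)$. Summing over $i$ proves (\ref{expansion}).

\medskip

\emph{Step 4: conclusion.} Define maps with values in $\R^p$ by
\[
\Psi(\tau)=\big(\E[f_j(T_\tau)]-\E[f_j(T)]\big)_{j\leq p},\qquad
\Psi_k(\tau)=\big(\E[f_j(F_{\tau,k})]-\E[f_j(T)]\big)_{j\leq p}.
\]
The map $\tau\mapsto F_{\tau,k}$ is continuous in $L^2$, so $\Psi_k$ is continuous by (F3). If $\tau^{(k)}\to\tau$, then $F_{\tau^{(k)},k}$ converges in law to $T_\tau$, and (F3) gives $\Psi_k(\tau^{(k)})\to\Psi(\tau)$. Since $\Psi$ is continuous, $\Psi_k\to\Psi$ uniformly on small closed balls.

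By (\ref{expansion}), we can choose first $\rho>0$, and then $k$, so that for $|\tau|\leq\rho$
\[
|\Lambda^{-1}\Psi(\tau)-\tau|\leq\rho/3,\qquad|\Lambda^{-1}(\Psi_k(\tau)-\Psi(\tau))|\leq\rho/3 .
\]
Let $b=(0,\ldots,0,\eta)$, with $\eta\neq0$ and $|\Lambda^{-1}b|\leq\rho/3$. The continuous map $\tau\mapsto\tau-\Lambda^{-1}(\Psi_k(\tau)-b)$ sends the closed ball of radius $\rho$ into itself. Brouwer's theorem provides $\tau$ with $\Psi_k(\tau)=b$.

Put $F=F_{\tau,k}$. We have seen that (i) holds. Hence $F$ and $T$ give the same expectation to every function in $\Pi$, and, since $\Psi_k(\tau)=b$, to every function in $E$. Both laws being symmetric, (ii) follows. Finally $\E[F^q]-\E[T^q]=\eta\neq0$, which is (iii). \ $\blacksquare$

\subsection{Proof of Theorem \ref{T:positive}}

Write $\kappa_4$ for the fourth cumulant. Every $F\in\cC_d$ has a unique expansion
\begin{equation}
F=\sum_{|\alpha|\leq d}H_\alpha(x)\,G_\alpha,
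\label{split}
\end{equation}
where $G_\alpha$ is a multiple integral of order $d-|\alpha|$ over $\{e_1,\ldots,e_n\}^\perp$. Let $K_F(x)$ be the fourth cumulant of $F$ conditionally on $x$; it is a polynomial. The next lemma, proved in the Appendix, exhibits a positive functional of the kind that Theorem \ref{T:free} rules out under (H).

\begin{lemma}
\label{L:positive}
If $d=2$, then $K_F(x)\geq\kappa_4(G_0)$ for all $x$. If $d=3$ and $n=2$, then
\[
\frac1{2\pi}\int_0^{2\pi}K_F(\sqrt2\cos\vartheta,\sqrt2\sin\vartheta)\,d\vartheta\ \geq\ \kappa_4(G_{(0,0)})+\tfrac12\kappa_4(G_{(1,0)})+\tfrac12\kappa_4(G_{(0,1)}).
\]
\end{lemma}

The case $d=3$, $n=1$ is included, by regarding (\ref{split}) as a function of $(x_1,x_2)$ which does not depend on $x_2$.

Let $F_k$ satisfy $(\mathrm{M}_1)$, $(\mathrm{M}_2)$ and $(\mathrm{M}_4)$. By (F1) applied to $\E[F_k^2\mid\cG]$, and then to $F_k$, the sequence $F_k$ is bounded in every $L^p$. So the three conditions hold in $L^2$. Their limits being functions of $x$, they remain true when we condition on $x$ alone. The functions $\E[F_k^j\mid x]$, $j\leq4$, belong to a fixed finite-dimensional space of polynomials. They are bounded in this space, and converge to $0$, $Y$ and $3Y^2$ for $j=1,2,4$. It follows that $K_{F_k}\to0$ locally uniformly.

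Let $G_{\alpha,k}$ be the coefficients of $F_k$ in (\ref{split}); they are bounded in $L^2$. The fourth cumulant of a multiple integral is non-negative, and it is zero at order one. By Lemma \ref{L:positive}, $\kappa_4(G_{\alpha,k})\to0$ for all $|\alpha|<d$. The constants $G_{\alpha,k}$ with $|\alpha|=d$ tend to zero by $(\mathrm{M}_1)$.

Fix $h_1,\ldots,h_l\in\HH_0$, orthogonal to $e_1,\ldots,e_n$, and put $\xi=(X(h_1),\ldots,X(h_l))$. By $(\mathrm{M}_1)$ again,
\[
\alpha!\,\E[G_{\alpha,k}X(h_i)]=\E[F_kH_\alpha(x)X(h_i)]\longrightarrow0 .
\]
From any subsequence we can extract another along which the covariances of the $G_{\alpha,k}$ converge. By (F2), the vector $(\xi,(G_{\alpha,k})_{|\alpha|<d})$ then converges in law to $(\xi,(G_{\alpha,\infty}))$, where $(G_{\alpha,\infty})$ is a centered Gaussian vector independent of $\xi$. All these vectors are independent of $x$. Hence $(x,\xi,F_k)$ converges in law to $(x,\xi,\sum H_\alpha(x)G_{\alpha,\infty})$. Given $(x,\xi)$, the last component is centered Gaussian, with variance $\lim\E[F_k^2\mid x]=Y$. Thus the whole sequence $(x,\xi,F_k)$ converges in law to $(x,\xi,\sqrt YN)$. Bounded continuous functions of such vectors $(x,\xi)$ are dense in $L^1(\cG)$, and the stable convergence follows. \ $\blacksquare$

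\section{Appendix}

\textbf{Proof of Lemma \ref{L:positive} --} Let $a$, $B$ and $C$ be symmetric kernels of orders $1$, $2$ and $3$. We view kernels of order $2$ as Hilbert-Schmidt operators, and write $\otimes_i$ for the contraction of $i$ indices. Let $B_{(i)}$ denote $B$ acting on the $i$th index of $C$. Write $\kappa_{ijkl}$ for the joint cumulant of four variables taken among $I_1(a)$, $I_2(B)$, $I_3(C)$, with orders $i,j,k,l$. It vanishes when $i+j+k+l$ is odd, and $\kappa_{1111}=0$. Counting connected diagrams, we find
\begin{align*}
\kappa_{1113}&=6\langle C,a^{\otimes3}\rangle,\qquad
\kappa_{1122}=8\|Ba\|^2,\qquad
\kappa_{1133}=36\|C\otimes_1a\|^2,\qquad
\kappa_{2222}=48\|B^2\|^2,\\
\kappa_{1223}&=24\langle C\otimes_1a,B^2\rangle+24\langle Ba,C\otimes_2B\rangle,\\
\kappa_{2233}&=72\|C\otimes_2B\|^2+144\langle C,B_{(1)}^2C\rangle+144\langle C,B_{(1)}B_{(2)}C\rangle .
\end{align*}
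The two terms of $\kappa_{1223}$ correspond to $a$ being joined to $C$ or to a copy of $B$. The three terms of $\kappa_{2233}$ correspond to the following cases: each copy of $B$ is doubly joined to a copy of $C$; the two copies of $B$ are joined to each other; each copy of $B$ is joined to both copies of $C$. Since $C$ is symmetric, the last two terms add up to $72\|(B_{(1)}+B_{(2)})C\|^2$. Inserting the multinomial coefficients, we obtain
\begin{align}
\kappa_4\big(I_1(a)+I_2(B)+I_3(C)\big)={}&\kappa_{3333}+4\kappa_{1113}+4\kappa_{1333}\notag\\
&+48\|Ba+3\,C\otimes_2B\|^2+432\|(B_{(1)}+B_{(2)})C\|^2\label{k4}\\
&+216\|C\otimes_1a\|^2+288\langle C\otimes_1a,B^2\rangle+48\|B^2\|^2 .\notag
\end{align}
The terms of (\ref{split}) with $|\alpha|=d$ are functions of $x$, and do not affect $K_F$. If $d=2$, then $C=0$ and $I_2(B)=G_0$, and (\ref{k4}) gives the first assertion.

Let $d=3$ and $n=2$. Write $G_{(0,0)}=I_3(C)$, $G_{(1,0)}=I_2(B_1)$ and $G_{(0,1)}=I_2(B_2)$. At the point $x=\sqrt2(\cos\vartheta,\sin\vartheta)$ we have
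\[
x_1^2-1=\cos2\vartheta,\qquad x_2^2-1=-\cos2\vartheta,\qquad x_1x_2=\sin2\vartheta .
\]
Hence $K_F(x)$ is given by (\ref{k4}), with $a=a_1\cos2\vartheta+a_2\sin2\vartheta$ for two fixed kernels $a_1,a_2$, and with $B=\sqrt2(B_1\cos\vartheta+B_2\sin\vartheta)$. Moreover $B^2=\Sigma+\Xi$, where
\[
\Sigma=B_1^2+B_2^2,\qquad\Xi=(B_1^2-B_2^2)\cos2\vartheta+(B_1B_2+B_2B_1)\sin2\vartheta .
\]
Denote the mean over $\vartheta$ by a bar. The terms $\kappa_{1113}$ and $\kappa_{1333}$ are odd in $a$, and $a$ changes sign under $\vartheta\mapsto\vartheta+\pi/2$. So they have mean zero, as do $\langle C\otimes_1a,\Sigma\rangle$ and $\langle\Sigma,\Xi\rangle$. The second line of (\ref{k4}) is non-negative, and
\[
216\|C\otimes_1a\|^2+288\langle C\otimes_1a,\Xi\rangle\geq-96\|\Xi\|^2 .
\]
Therefore
\[
\overline{K_F}\ \geq\ \kappa_{3333}+48\Big(\|\Sigma\|^2-\overline{\|\Xi\|^2}\Big).
\]
Put $p=\tr B_1^4+\tr B_2^4$, $q=\|B_1B_2\|^2$ and $q'=\langle B_1B_2,B_2B_1\rangle\leq q$. Then $\|\Sigma\|^2=p+2q$ and $\overline{\|\Xi\|^2}=p/2+q'$. Thus $\overline{K_F}\geq\kappa_{3333}+24p$. Since $\kappa_4(I_2(B_i))=48\tr B_i^4$, this is the required inequality. \ $\blacksquare$

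\end{document}
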